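\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}

\newcommand{\ED}{\mathsf{ED}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\Filter}{\mathsf{Filter}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\fr}[2]{[#1\dd#2)}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohtilde}{\tilde{\Oh}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\GED}{\textsc{Gap Edit Distance}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

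\title{Gap Edit Distance via Randomly Grouped Shifts:\\ One Recursion Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(k,k^c)$-\GED problem, one has to tell whether two strings of length $n$ are at edit distance at most $k$ or more than $k^c$.
Goldenberg, Kociumaka, Krauthgamer, and Saha [FOCS 2022] solved it, for every constant $c>1$, with an optimal number $\Ohtilde(n/k^{c-0.5})$ of non-adaptive queries and in time $\Ohtilde(n/k^{\min(c-0.5,2c-2)})$.
Their proof alternates between two reductions, and its time bound rests on five batched routines tuned to the lowest levels of the recursion.

We give a short, self-contained proof of their theorem in its general form, with the same range of parameters and the same logarithmic factors.
The algorithm groups the possible shifts between the strings into nested cells with random boundaries, and a single recursive procedure discards the cells that disagree with sampled blocks.
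The only tools are a Chernoff bound, Markov's inequality, and string sorting.
\end{abstract}

\section{Introduction}

The \emph{edit distance} $\ED(X,Y)$ is the length of a shortest sequence of single-character insertions, deletions, and substitutions that turns $X$ into $Y$.
Computing it exactly takes essentially quadratic time unless the Strong Exponential Time Hypothesis fails~\cite{BI18}.
A coarse estimate, however, can be obtained without reading most of the input.
The usual formalization is $(k,k^c)$-\GED, where pairs with $\ED(X,Y)\le k$ must be separated from pairs with $\ED(X,Y)>k^c$.
An algorithm is \emph{non-adaptive} if the positions it reads depend only on the parameters and on its random choices.

Batu et al.~\cite{BEKMRRS03} gave the first sublinear-time algorithm, for the case $k^c=\Omega(n)$.
General thresholds were treated in~\cite{AO12,BCR20} with non-adaptive queries and in~\cite{GKS19,KS20} with adaptive ones.
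Goldenberg, Kociumaka, Krauthgamer, and Saha~\cite{GKKS22} then showed that non-adaptive algorithms need $\Omega(n/k^{c-0.5})$ queries, and they matched this bound with their main theorem.\footnote{We write $\Ohtilde(\cdot)$ to suppress $\log^{\Oh(1)} n$ factors. Statement numbers in~\cite{GKKS22} refer to the arXiv version.}

\begin{theorem}[Simplified version of Theorem~\ref{thm:main}]\label{thm:simplified}
Fix a constant $c>1$. Then $(k,k^c)$-\GED admits a randomized algorithm that makes $\Ohtilde(n/k^{c-0.5})$ non-adaptive queries and runs in time $\Ohtilde(n/k^{\min(c-0.5,2c-2)})$.
\end{theorem}

The proof in~\cite{GKKS22}, which is the only one we are aware of, introduces a second, ``shifted'' gap problem and reduces each of the two problems to the other.
Alternating the reductions gives the query bound.
For the time bound, both problems are generalized to batches of instances, and the last five steps of the alternation are implemented one by one, each with its own parameters and analysis.

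\paragraph*{Technical Contributions}
We reprove the general form of the theorem~\cite[Theorem~5.6]{GKKS22} with one recursive procedure.
The bounds are unchanged; the contribution is the proof, which Table~\ref{tab:compare} compares with the original.
It rests on two observations.
\begin{itemize}
\item If the shifts are grouped into nested dyadic cells with a random origin, then an alignment of cost $k$ crosses between cells of width $w$ at most $k/w$ times in expectation.
Hence a recursive call need not search around a shift prescribed by its caller.
It can report on all cells at once, and the caller only passes to coarser cells.
\item The square-root saving in queries comes from splitting each shift between the two strings.
If we split it into its high and low bits, then two shifts in one cell move \emph{each} string by similar amounts, whatever the width of the cell.
Thus, one split serves all levels of the recursion.
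\end{itemize}

\begin{table}[t]
\centering
\small
\def\arraystretch{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & Proof in~\cite{GKKS22} & This proof \\
\hline\hline
Recursion & two problems, two reductions & one procedure \\
Splitting of shifts & at every level & once \\
Lowest levels & five batched routines & one sorting step \\
Cost accounting & time, queries, and queries to $X$ per batch & number of samples \\
\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\end{table}

\paragraph*{Related Work}
Several ingredients are borrowed.
Sampling dyadic blocks of all lengths at a common rate is the key idea of~\cite{GKKS22}, and our count of heavy blocks in Lemma~\ref{lem:far} is a version of their Lemma~3.3, which we prove anew.
They also reject only after several negative answers, as we do.
From Batu et al.~\cite{BEKMRRS03} we take the plan of recursively computing sets of plausible shifts, the ``ruler'' that tests $k$ shifts with $\Oh(\sqrt{k})$ characters, and the rounding of shifts that keeps the lists short.
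The ruler is also used in~\cite{BCR20}.
Tables indexed by shifts and evaluated on a sampled tree of blocks are central to the work of Andoni, Krauthgamer, and Onak~\cite{AKO10}.
Randomly translated dyadic partitions are standard in geometric approximation; see, e.g.,~\cite{Aro98}.
What we believe to be new is the use of such a partition for the shifts together with a single ruler, and the argument (Lemma~\ref{lem:path}) that this combination preserves cheap alignments.

Adaptive algorithms can beat the non-adaptive lower bound for small $k$~\cite{BCFN22,BCFK24}.
The weaker $n^{1+o(1)}/k^{c-1}$ bound of~\cite{GKKS22} has a recent analogue for tree edit distance~\cite{HKNS26}.
These results do not imply Theorem~\ref{thm:simplified}, and we do not use them.

\section{Preliminaries}

Logarithms are binary, and $\fr{a}{b}=\{a,\ldots,b-1\}$.
Strings are indexed from $0$, and reading outside a string returns a fixed character.
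For an interval $I$ and an integer $x$, we let $X[I+x]$ be the string formed by the characters $X[t+x]$ for $t\in I$.
Comparing two characters and drawing a uniformly random integer from a given range take constant time.

\begin{problem}[$(\beta,\alpha)$-\GED]
The input consists of $X,Y\in\Sigma^n$, where $n\ge 2$, and integers $\alpha\ge\beta\ge0$.
The required answer is YES when $\ED(X,Y)\le\beta$ and NO when $\ED(X,Y)>\alpha$. In between, both answers are allowed.
\end{problem}

We use the following textbook properties of the metric $\ED$.

\begin{fact}\label{fct:ed}
The edit distance of two equal-length strings is at most their Hamming distance.
It does not change when the same character is appended to both strings.
Moreover, $\ED(X_1X_2,Y_1Y_2)\le\ED(X_1,Y_1)+\ED(X_2,Y_2)$ for all strings $X_1,X_2,Y_1,Y_2$.
\end{fact}

\begin{fact}[Chernoff bound]\label{fct:chernoff}
If $V$ is a sum of independent $\{0,1\}$-valued random variables, then $\Pr[V\le\frac23\Exp[V]]\le\exp(-\frac1{18}\Exp[V])$.
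\end{fact}

\begin{fact}[see, e.g.,~\cite{BS97}]\label{fct:sort}
Any $N$ strings of length $m$ can be sorted, and hence grouped into classes of equal strings, in $\Oh(N(m+\log N))$ time.
\end{fact}

\section{A Single Recursion}

This section proves the following theorem. Theorem~\ref{thm:simplified} is derived from it in Section~\ref{sec:finish}.

\begin{theorem}[{\cite[Theorem~5.6]{GKKS22}}]\label{thm:main}
Given an integer $h\ge0$, a parameter $\delta\in(0,\frac12]$, and an instance of $(\beta,\alpha)$-\GED with
\begin{equation}\label{eq:gap}
\beta<(336\ceil{\log n})^{-h/2}\,\alpha^{h/(h+1)},
\end{equation}
a non-adaptive algorithm can answer correctly with probability at least $1-\delta$ in time
\[
\Oh\left(\left(\tfrac{\sqrt{1+\beta}}{1+\alpha}+\tfrac{(1+\beta)^2}{(1+\alpha)^2}\log^h n\right)\cdot n\log^{2h}n\cdot\log\tfrac1\delta\cdot2^{\Oh(h)}\right),
\]
making $\Oh\big(\frac{\sqrt{1+\beta}}{1+\alpha}\cdot n\log^{2h}n\cdot\log\frac1\delta\cdot2^{\Oh(h)}\big)$ queries.
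\end{theorem}

\subsection{Overview}

This sketch ignores logarithmic factors.
There are about $\beta$ relevant shifts, and $\sqrt\beta$ characters suffice to make one comparison for each of them.
We group the shifts into cells of widths $1=w_0<w_1<\cdots<w_h\approx\beta$, and we set $w_{h+1}\approx\alpha$.
A call at level $j$ receives a block $I$ of positions.
It should discard every cell of width $w_j$ containing a shift under which the two strings are at distance more than $2w_{j+1}$ on $I$.
For such a cell, about $w_{j+1}/w_j$ sub-blocks of $I$ have distance more than $2w_j$ under \emph{all} shifts in the cell.
So we sample sub-blocks at rate $w_j/w_{j+1}$ and hand them to level $j-1$.

The rates telescope: the calls at level $j$ cover a $w_{j+1}/\alpha$ fraction of the positions, and level $0$ samples $n/\alpha$ positions in total.
This gives $n\sqrt\beta/\alpha$ queries.
In a YES-instance, the optimal alignment changes its cell of width $w_j$ about $\beta/w_j$ times.
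The calls at level $j$ are likely to miss all these places if $w_{j+1}/w_j\ll\alpha/\beta$.
Hence, $h$ levels suffice when $(\alpha/\beta)^h\gg\beta$, which is condition~\eqref{eq:gap}.
Finally, we never list individual shifts, so the largest table has $\beta/w_1\approx1+\beta^2/\alpha$ entries.
This accounts for the second term of the running time.

\subsection{The Algorithm}\label{sec:alg}

Let $L=\ceil{\log n}$. Until Section~\ref{sec:finish}, we assume that $\beta\ge1$, $\alpha<n$, and $n=2^L$.

\paragraph*{Widths}
Write $\gamma_i=\frac{\alpha}{\beta(336L)^i}$. Condition~\eqref{eq:gap} is used only in the next lemma.

\begin{lemma}\label{lem:widths}
Let $h$ be the least non-negative integer satisfying~\eqref{eq:gap}.
Then $h\ge1$, and there are powers of two $1=w_0<w_1<\cdots<w_{h+1}<n$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $2\beta\le w_h<4\beta$ and $\alpha/4<w_{h+1}\le\alpha/2$;
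\item $w_{j+1}/w_j\le4\gamma_{h-j}$ for all $j\in\fr0h$;
\item $w_1\ge\min(w_h,\gamma_h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Raised to the power $h+1$ and divided by $\beta^h$, condition~\eqref{eq:gap} reads $\beta<\gamma_1\cdots\gamma_h$.
Thus $h\ge1$, and minimality gives $\gamma_1\cdots\gamma_{h-1}\le\beta$, so $\gamma_1>\cdots>\gamma_h>1$.
Define $w_h$ and $w_{h+1}$ by~(a); they satisfy $w_h<w_{h+1}$ because $\gamma_1>1$.
For $j\in\fr0{h-1}$, let $w_{j+1}/w_j$ be the power of two in $[\gamma_{h-j},2\gamma_{h-j})$. This ensures~(c).
The remaining ratio satisfies $1<w_h/w_{h-1}<4\gamma_1$, since
\[
\beta/\gamma_1<\gamma_2\cdots\gamma_h\le w_{h-1}\le(2\gamma_2)\cdots(2\gamma_h)\le\gamma_1\cdots\gamma_{h-1}\le\beta.\qedhere
\]
\end{proof}

The bounds in Theorem~\ref{thm:main} grow with $h$, so we may work with this least $h$. We put $W=w_h$.

\paragraph*{Shifts and cells}
A \emph{shift} is an element of $\fr0W$.
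For $j\in[0\dd h]$, partition $\fr0W$ into intervals of length $w_j$, called \emph{$j$-cells}.
These partitions are nested, the $0$-cells are single shifts, and there is just one $h$-cell.
The algorithm draws an \emph{origin}
\[
r\in\fr{\floor{\beta/2}}{\floor{\beta/2}+W/2}
\]
uniformly at random. Shift $s$ stands for aligning $X[u]$ with $Y[u+s-r]$.

Let $q$ be the largest power of two not exceeding $\sqrt W$; note that $q$ divides $W/2$.
Split each shift $s$ into $\lo(s)=s\bmod q$ and $\hi(s)=s-\lo(s)$, and define
\[
x_s=\hi(r)-\hi(s),\qquad y_s=\lo(s)-\lo(r).
\]
Then $y_s-x_s=s-r$ and $x_r=y_r=0$.
We say that $s$ \emph{matches at} a position $t$ if $X[t+x_s]=Y[t+y_s]$.

\paragraph*{The recursion}
A \emph{block} is a subinterval of $\fr0n$ of the form $\fr{i2^p}{(i+1)2^p}$ with integers $i,p\ge0$.
The following procedure takes a level $j\in[0\dd h]$ and a block $I$ with $|I|\ge w_{j+1}$, and it returns a set of $j$-cells.
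All samples are independent, so repetitions may occur.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
$\Filter(j,I)$: \ Let $\lambda_j=12\log(4W/w_j)$ and $m=4\lambda_j|I|/w_{j+1}$.
\begin{itemize}
\item If $j=0$, sample $m$ uniformly random positions of $I$.
Return the shifts that match at all of them.
\item If $j\ge1$, sample $m$ blocks $J$ uniformly among the blocks $J\subseteq I$ with $|J|\ge2w_j$, and call $\Filter(j-1,J)$ for each.
Such a call \emph{vetoes} a $j$-cell $C$ if it returns no cell contained in~$C$.
Return the $j$-cells that receive fewer than $\lambda_j$ vetoes.
\end{itemize}
\end{minipage}}
\end{center}

The algorithm answers YES if and only if $\Filter(h,\fr0n)$ returns the unique $h$-cell.

We record two properties of a block $J$ sampled at level $j\ge1$.
Write $|I|=2^zw_j$, where $1\le z<L$.
There are $2^z-1$ candidate blocks, and each position of $I$ lies in $z$ of them.
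Hence, for every candidate $J'$ and every $t\in I$,
\begin{equation}\label{eq:sample}
\Pr[J=J']\ge\frac{w_j}{|I|}
\qquad\text{and}\qquad
\Pr[t\in J]=\frac{z}{2^z-1}\le\frac{z+1}{2^z}\le\frac{Lw_j}{|I|}.
\end{equation}

\subsection{Complexity Analysis}

\begin{lemma}\label{lem:cost}
The samples do not depend on $X$ or $Y$, and their total number $M$ (blocks and positions) satisfies $\Exp[M]=\Oh((48L^2)^h\cdot\frac n\alpha)$.
Given $r$ and the samples, the answer can be computed with $\Oh(M\sqrt\beta)$ non-adaptive queries in time $\Oh\big(M(\sqrt\beta+(336L)^h\beta^2/\alpha)\big)$.
\end{lemma}
\begin{proof}
The sampling never consults the strings.
The top call draws $96n/w_{h+1}\le384n/\alpha$ samples.
By~\eqref{eq:sample}, a block sampled at level $j\ge1$ has expected length at most $Lw_j$, so the call made on it draws at most $4\lambda_{j-1}L\le48L^2$ samples in expectation (as $4W\le n$).
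Summing a geometric series over the levels bounds $\Exp[M]$.

A call at level $0$ only needs to tell its caller which $1$-cells contain a returned shift.
Every result then fits in an array of at most $W/w_1$ bits, and counting vetoes takes $\Oh(W/w_1)$ time per sampled block.

Consider a call at level $0$ with sampled positions $t_1,\ldots,t_m$.
For the $W/q$ possible values $a$ of $\hi(s)$ and the $q$ possible values $b$ of $\lo(s)$, read the strings
\[
P_a=\big(X[t_i+\hi(r)-a]\big)_{i=1}^m,\qquad Q_b=\big(Y[t_i+b-\lo(r)]\big)_{i=1}^m .
\]
The shift $a+b$ is returned exactly when $P_a=Q_b$.
Group these $\Oh(\sqrt W)$ strings into classes of equal strings by Fact~\ref{fct:sort}.
As $m\ge\log W$, reading and grouping cost $\Oh(m\sqrt W)$ queries and time.
Next, scan the values $b$ in increasing order, and append each to a list for the class of $Q_b$, unless the last entry of that list lies in the same $1$-cell as $b$.
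The skipped values are redundant: $a$ and $b$ occupy disjoint bits, so if $b$ and $b'$ share a $1$-cell, then so do $a+b$ and $a+b'$.
Finally, for each $a$ and each $b$ listed for the class of $P_a$, report the $1$-cell of $a+b$.
A list has at most $\ceil{q/w_1}$ entries, so there are at most $W/q+W/w_1$ such pairs.

Altogether, each sample accounts for $\Oh(\sqrt W)$ queries and $\Oh(\sqrt W+W/w_1)$ time.
By Lemma~\ref{lem:widths}, we have $W<4\beta$ and $W/w_1\le\max(1,4\beta/\gamma_h)=\max(1,4(336L)^h\beta^2/\alpha)$.
\end{proof}

\subsection{Correctness for Distant Strings}

Fix any origin $r$. For a block $I$ and a shift $s$, let
\[
D(I,s)=\ED(X[I+x_s],Y[I+y_s]).
\]
In particular, $D(\fr0n,r)=\ED(X,Y)$.
Two shifts $s,s'$ in one $j$-cell satisfy $|x_s-x_{s'}|+|y_s-y_{s'}|<w_j$.
Indeed, if $w_j\le q$, the first term is $0$ and the second is below $w_j$; otherwise, the first is at most $w_j-q$ and the second is below $q$.
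Sliding a window by one position amounts to at most two edits, so the triangle inequality gives
\begin{equation}\label{eq:cell}
|D(I,s)-D(I,s')|\le2w_j\qquad\text{whenever $s$ and $s'$ share a $j$-cell.}
\end{equation}

\begin{lemma}\label{lem:far}
With probability at least $\frac34$, every shift $s$ in every cell returned by $\Filter(j,I)$ satisfies $D(I,s)\le2w_{j+1}$.
\end{lemma}
\begin{proof}
We use induction on $j$. Fix a $j$-cell $C$ containing a shift $s$ with $D(I,s)>2w_{j+1}$.
We show that $C$ is returned with probability at most $e^{-\lambda_j/12}\le w_j/(4W)$.
A union bound over the $W/w_j$ cells then yields the lemma.

If $j=0$, then $s$ fails to match at more than $2w_1$ positions of $I$ by Fact~\ref{fct:ed}.
The sample avoids all of them with probability at most $e^{-2w_1m/|I|}=e^{-8\lambda_0}$.

Let $j\ge1$, and call a block $J\subseteq I$ \emph{heavy} if $D(J,s)>4w_j$.
Heavy blocks are longer than $4w_j$, so they are candidates for sampling.
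Starting from $I$, keep halving heavy blocks until none is left.
If this takes $H$ halvings, then there are at least $H$ heavy blocks, and $I$ is partitioned into $H+1$ blocks that are not heavy.
By Fact~\ref{fct:ed}, we get $2w_{j+1}<D(I,s)\le4w_j(H+1)$.
Since $w_{j+1}/(2w_j)$ is an integer, it follows that $H\ge w_{j+1}/(2w_j)$.
By~\eqref{eq:sample}, each sample is thus heavy with probability at least $w_{j+1}/(2|I|)$.

If $J$ is heavy, then~\eqref{eq:cell} gives $D(J,s')>2w_j$ for all $s'\in C$.
By induction, $\Filter(j-1,J)$ then vetoes $C$ with probability at least $\frac34$.
The number $V$ of vetoes against $C$ is therefore a sum of independent indicators with
\[
\Exp[V]\ge m\cdot\frac{w_{j+1}}{2|I|}\cdot\frac34=\frac32\lambda_j,
\]
and Fact~\ref{fct:chernoff} yields $\Pr[V<\lambda_j]\le e^{-\lambda_j/12}$.
\end{proof}

\subsection{Correctness for Close Strings}

We first turn an alignment into a function $\sigma:\fr0n\to\fr0W$ that proposes a shift for each position.
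A position $t$ is a \emph{$j$-fault} of $\sigma$ if
\begin{itemize}
\item $t>0$, and $\sigma(t-1)$ and $\sigma(t)$ lie in different $j$-cells; or
\item $j=0$, and $\sigma(t)$ does not match at $t$.
\end{itemize}
Let $f_j(I)$ be the number of $j$-faults in $I$. There are no $h$-faults, as $h\ge1$ and the $h$-cell is unique.

\begin{lemma}\label{lem:path}
If $\ED(X,Y)\le\beta$, then one can choose a function $\sigma$ for each origin $r$ so that $\Exp_r[f_j(\fr0n)]\le2\beta/w_j$ for all $j\in\fr0h$.
\end{lemma}
\begin{proof}
Fix an optimal alignment, independently of $r$, and view it as a path from $(0,0)$ to $(n,n)$.
A step from $(u,v)$ leads to $(u+1,v)$ (a deletion), to $(u,v+1)$ (an insertion), or to $(u+1,v+1)$.
A step of the last kind is \emph{free} if $X[u]=Y[v]$ and is a substitution otherwise.
At most $\beta$ steps are not free.
Insertions and deletions are equally many, so $|v-u|\le\floor{\beta/2}$ along the path.
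Give each point $(u,v)$ of the path the shift $s=r+v-u$, which lies in $\fr0W$ because $W\ge2\beta$, and the \emph{clock value}
\[
\tau=u+\hi(s)-\hi(r),\qquad\text{so that}\qquad(u,v)=(\tau+x_s,\tau+y_s).
\]
The clock starts at $0$ and ends at $n$, although it may jump in either direction.
Assign each $t\in\fr0n$ to the first step after which the clock exceeds $t$, and let $\sigma(t)$ be the shift at the start of that step.
A step that moves the clock from $\tau$ to $\tau'$ is assigned only positions in $\fr\tau{\tau'}$.

\emph{Mismatches.}
A free step keeps the shift and advances the clock by one.
If $t$ is assigned to it, then it starts at $(t+x_{\sigma(t)},t+y_{\sigma(t)})$, so $\sigma(t)$ matches at $t$.
A substitution or a deletion increments $u$ and does not increase $s$, so it advances the clock by at most one.
An insertion keeps $u$ and increments $s$.
It advances the clock by $q$ if the new shift is a multiple of $q$, and by $0$ otherwise.
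The former has probability $1/q$, because $r$ is uniform modulo every divisor of $W/2$.
Hence, each non-free step is assigned at most one position in expectation, and the expected number of positions $t$ at which $\sigma(t)$ does not match is at most $\beta$.

\emph{Changes of cell.}
The shifts $\sigma(0),\sigma(1),\ldots$ occur in this order along the path, so they change their $j$-cell at most as often as the path does.
Only an insertion or a deletion can change the cell, and it does so exactly when the larger of its two shifts is a multiple of $w_j$.
For $j<h$, this has probability $1/w_j$. The expected number of changes is thus at most $\beta/w_j$.

Mismatches count only for $j=0$, where $w_0=1$, so the two bounds prove the lemma.
\end{proof}

Say that $\Filter(j,I)$ \emph{follows} $\sigma$ if it returns a cell containing $\sigma(I)=\{\sigma(t):t\in I\}$.

\begin{lemma}\label{lem:close}
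For any fixed $r$ and $\sigma$, the probability that $\Filter(j,I)$ does not follow $\sigma$ is at most
\[
\mu_j(I):=\sum_{i=0}^{j}(4L)^{j-i}\cdot\frac{w_{i+1}}{w_{j+1}}\cdot f_i(I).
\]
\end{lemma}
\begin{proof}
We use induction on $j$. If $I$ contains a $j$-fault, then $\mu_j(I)\ge1$.
So assume that $f_j(I)=0$, and let $C$ be the $j$-cell containing $\sigma(I)$.
If $j=0$, then the only shift in $C$ matches throughout $I$, and it is always returned.

If $j\ge1$, then a recursive call that follows $\sigma$ returns a subcell of $C$, so it does not veto $C$.
The quantity $\mu_{j-1}(J)$ is a sum of fixed non-negative weights over the positions of $J$.
By induction and~\eqref{eq:sample}, the expected number of vetoes against $C$ is therefore at most
\[
m\cdot\Exp_J[\mu_{j-1}(J)]\le m\cdot\frac{Lw_j}{|I|}\cdot\mu_{j-1}(I)=\lambda_j\cdot\frac{4Lw_j}{w_{j+1}}\cdot\mu_{j-1}(I)=\lambda_j\,\mu_j(I).
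\]
By Markov's inequality, $C$ receives $\lambda_j$ or more vetoes with probability at most $\mu_j(I)$.
\end{proof}

\subsection{Proofs of the Theorems}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to achieve error probability $0.4$, since the majority of $\Oh(\log\frac1\delta)$ independent runs then errs with probability at most $\delta$.
If $\alpha\ge n$, answer YES.
If $\beta=0$, compare the strings at $\ceil{n/(1+\alpha)}$ random positions and answer YES if they agree at all of them; by Fact~\ref{fct:ed}, this errs with probability at most $1/e$.
Otherwise, pad both strings to length $2^L<2n$ with a common character, which preserves their edit distance, and run the algorithm of Section~\ref{sec:alg}.

If $\ED(X,Y)>\alpha$, then $D(\fr0n,r)>\alpha\ge2w_{h+1}$.
As the $h$-cell contains $r$, Lemma~\ref{lem:far} shows that the answer is YES with probability at most $\frac14$.

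If $\ED(X,Y)\le\beta$, take $\sigma$ from Lemma~\ref{lem:path}.
The answer is YES whenever the top call follows $\sigma$.
By Lemmas~\ref{lem:close}, \ref{lem:path}, and~\ref{lem:widths}, the probability of a NO answer is at most
\[
\Exp_r[\mu_h(\fr0n)]
\le\sum_{i=0}^{h-1}(4L)^{h-i}\cdot\frac{w_{i+1}}{w_i}\cdot\frac{2\beta}{w_{h+1}}
\le\sum_{d=1}^{h}(4L)^{d}\cdot4\gamma_d\cdot\frac{8\beta}{\alpha}
=32\sum_{d=1}^{h}84^{-d}<\frac{32}{83}<0.39 .
\]

To obtain worst-case bounds, draw all the samples before reading the input, and stop with an arbitrary answer as soon as their number exceeds $100$ times the bound on $\Exp[M]$ in Lemma~\ref{lem:cost}.
By Markov's inequality, this adds at most $0.01$ to the error probability.
Now $M\le2^{\Oh(h)}L^{2h}n/\alpha$ always holds, and Lemma~\ref{lem:cost} gives the claimed time and number of non-adaptive queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplified}]
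Let $\beta=\floor{k}$ and $\alpha=\floor{k^c}$, and fix an integer $h>\frac1{c-1}$, so that $\frac{ch}{h+1}>1$.
If~\eqref{eq:gap} holds, then Theorem~\ref{thm:main} uses $\Ohtilde(n/k^{c-0.5})$ queries and $\Ohtilde(n/k^{c-0.5}+n/k^{2c-2})$ time.
Otherwise, $k=\log^{\Oh(1)}n$.
In that case, the same bounds allow us to read both strings and test whether $\ED(X,Y)\le k$ in $\Oh(nk)$ time, by the standard dynamic program restricted to $\Oh(k)$ diagonals.
\end{proof}

\end{document}
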